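# The global spectrum of every reduced curve singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every reduced curve singularity, the finite global dimensions of endomorphism rings of maximal Cohen–Macaulay modules. For $D_n$ with $n\ge 6$ they are $1,\dots,5$, which proves a conjecture of Doherty, Faber and Ingalls. For a curve of infinite Cohen–Macaulay type every positive integer occurs.

## 1. Results

Let $k$ be algebraically closed of characteristic $0$. A *curve* is a reduced, complete, one-dimensional noetherian local $k$-algebra $(R,\mathfrak m)$ with residue field $k$. Its normalization is $\widetilde R$. For a maximal Cohen–Macaulay (CM) module $M\neq0$ put $g(M)=\operatorname{gl.dim}\operatorname{End}_R M$. The *global spectrum* $\operatorname{gs}(R)$ is the set of finite values of $g$. Dao, Faber and Ingalls introduced it and asked for its determination [1, Question 4.3].

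**Previous results.**

- Doherty, Faber and Ingalls [2, Theorems 4.4 and 4.6] found $\operatorname{gs}(R)$ for $A_n$ and, by computer, for $E_6,E_7,E_8$ and $D_n$ with $n\le13$. They conjectured that $\operatorname{gs}(D_n)=\{1,\dots,5\}$ for $n\geq14$.
- Faber [3] proved that $1,2\in\operatorname{gs}(R)$ for every singular curve, and that $3\in\operatorname{gs}(R)$ unless $R$ has type $A_{2j}$.
- Mousavidehshikh [4] obtained arbitrarily large finite values over varying numerical semigroup rings.

I know of no curve of infinite CM type whose spectrum had been determined.

For $R$ of type $D_n$ or $E_n$, write $D_n'$ or $E_n'$ for the curve $\operatorname{End}_R(\mathfrak m)$. In [2] these are called $A_{n-3}\vee L$ and $E_n(1)$.

**Theorem A.** *For every curve $R$ we have $\operatorname{gs}(R)=\{d\in\mathbb Z:1\le d\le s\}$, with $s$ as follows.*

| $R$ | $s$ |
|---|---|
| regular | $1$ |
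| $A_{2j}$ ($j\geq 1$) | $2$ |
| $A_{2j-1}$ ($j\geq 1$), $E_6'$ | $3$ |
| $D_4,\ D_5,\ D_4',\ D_5',\ E_6$ | $4$ |
| $D_n,\ D_n'$ ($n\ge6$), $E_7'$ | $5$ |
| $E_7,\ E_8,\ E_8'$ | $6$ |
| every other curve | $\infty$ |

*In particular, $R$ has finite CM type if and only if $\operatorname{gs}(R)$ is finite, if and only if $7\notin\operatorname{gs}(R)$.*

The main new parts are the following two theorems. Their proofs use no computer calculations.

**Theorem B.** *If $R$ has infinite CM type, then $\operatorname{gs}(R)=\{1,2,3,\dots\}$.*

**Theorem C.** *If $R$ has type $D_n$, $n\ge5$, and $g(M)<\infty$, then $g(M)\le5$.*

The entries for $D_4,D_5,E_6,E_7,E_8$ are quoted from [2]. The upper bounds for their five primed versions also rely on the computations of [2].

We use two standard facts throughout. First, if $R\subseteq B\subseteq\widetilde R$, then $R$-linear maps between CM $B$-modules are $B$-linear, so $\operatorname{gs}(B)\subseteq\operatorname{gs}(R)$. Second, $\operatorname{Hom}(M,-)$ turns minimal right $\operatorname{add}M$-approximations into projective covers.

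## 2. Curves of infinite type

We add and delete summands so that $g$ rises by at most one at each step. The additions use Iyama's rejective chains [5]. Deleting along an Auslander–Reiten (AR) orbit is the idea used by Dlab and Ringel [6] for hereditary artin algebras.

### 2.1 Adding and deleting summands

Call $M$ *good* if $g(M)<\infty$ and $\{1,\dots,g(M)\}\subseteq\operatorname{gs}(R)$. If $M$ is good and $g(N)\le g(M)+1$, then $N$ is good.

**Lemma 1.** *Let $M'\ne0$ be a summand of $M$, with idempotent $f\in\Gamma=\operatorname{End}M$.*

*(a) Suppose $M$ and $M'$ have the same support, and all simple right (or all simple left) $\Gamma$-modules killed by $f$ have projective dimension at most $1$. Then $g(M)\le g(M')+1$.*

*(b) If $\operatorname{pd}_{f\Gamma f}\operatorname{Hom}(M',M)\le1$, then $g(M')\le g(M)+1$.*

*Proof.* (a) Let $d=g(M')<\infty$ and let $N$ be a finitely generated $\Gamma$-module. Inducing a projective resolution of its restriction to $f\Gamma f$ gives a complex
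$$0\to P_d\to\dots\to P_0\to N\to0$$
with the $P_i$ projective and with homology killed by $f$. The ring $\Gamma/\Gamma f\Gamma$ has finite length by the support condition. So the homology modules have finite length and projective dimension at most $1$.

The homology at the torsion-free module $P_d$ vanishes. By descending induction, the cycles in degree $i$ have projective dimension at most $d-i$. Taking $i=-1$ gives $\operatorname{pd}N\le d+1$.

(b) Every $f\Gamma f$-module is the restriction of a $\Gamma$-module. Restrict a projective resolution of the latter. ∎

**Lemma 2.** *Every CM module $M_0\neq0$ is a summand of a good module.*

*Proof.* Following Iyama, put $\Gamma_i=\operatorname{End}M_i$ and $M_{i+1}=(\operatorname{rad}\Gamma_i)M_i$. The $\Gamma_i$ form an increasing chain of orders in one separable algebra, so $\Gamma_r=\Gamma_{r+1}$ for some $r$. Then $\Gamma_r$ is the left order of its radical, hence hereditary [7, Theorems 39.11 and 39.14]. Thus $g(M_r)=1$.

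Put $N_i=M_i\oplus\dots\oplus M_r$. Let $X$ be an indecomposable summand of $M_i$ outside $\operatorname{add}N_{i+1}$. Then $X'=X\cap M_{i+1}$ is a summand of $M_{i+1}$. Since $N_i$ is a quotient of a sum of copies of $M_i$, every radical map $N_i\to X$ lands in $X'$. Conversely, every map through $X'$ is radical.

So the radical of $\operatorname{Hom}(N_i,X)$ is the projective module $\operatorname{Hom}(N_i,X')$. By Lemma 1(a) and descending induction, $N_0$ is good. ∎

**Lemma 3.** *Let $N$ be good, with pairwise non-isomorphic indecomposable summands $X_0,\dots,X_r$. Suppose that for $0\le i<r$ there are nonsplit exact sequences*
$$0\to X_{i+1}\to E_i\to X_i\to0$$
*such that:*

- *$E_i\in\operatorname{add}N$, and no $X_j$ is a summand of $E_i$;*
- *every map $Y\to X_i$ from an indecomposable summand $Y\not\cong X_i$ of $N$ lifts to $E_i$.*

*Then $\{1,\dots,r\}\subseteq\operatorname{gs}(R)$.*

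*Proof.* Take $N$ basic and delete $X_0,\dots,X_{r-1}$ in this order. The $i$-th sequence shows that Lemma 1(b) applies when $X_i$ is deleted. So the final module $M$ is good. The sequences splice to a minimal projective resolution of $\operatorname{Hom}(M,X_0)$ of length $r$. Hence $g(M)\ge r$. ∎

### 2.2 Reduction to two kinds of ring

Choose $t\in\mathfrak m$ with $\mathfrak m\widetilde R=t\widetilde R$, and let $e=\dim\widetilde R/t\widetilde R$ be the multiplicity. The Drozd–Roiter criterion [8, Theorem 4.10] says that $R$ has finite CM type if and only if $e\le3$ and the $R$-module $(\mathfrak m\widetilde R+R)/R=t\widetilde R/\mathfrak m$ is cyclic.

Let $R$ have infinite type. If $e\le 3$, then $\dim t\widetilde R/(\mathfrak m+t^2\widetilde R)\ge2$. This forces $e=3$ and $\mathfrak m\subseteq kt+t^2\widetilde R$. Passing to an overring, we may therefore assume
$$R=k+t\widetilde R\ \text{ with } e\ge4,\qquad\text{or}\qquad R=k+kt+t^2\widetilde R\ \text{ with } e=3.$$

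### 2.3 The case $e\ge4$

Let $\omega$ be the canonical module, $X^\vee=\operatorname{Hom}(X,\omega)$ and $X^*=\operatorname{Hom}(X,R)$. For a CM module $X$ put
$$\rho(X)=\dim X/tX,\qquad \mu(X)=\dim X/\mathfrak mX,\qquad \nu(X)=\mu(X^\vee)=\dim\operatorname{soc}(X/tX).$$
Thus $\rho$ is the rank over $k[[t]]$. Since $\mathfrak m^2=t\mathfrak m$, we have $\mu+\nu\ge\rho$ and $\mu(\omega)=e-1$.

Let $X$ be indecomposable and not free, with minimal free cover $F\to X$. Its AR translate is $\tau X=(F^*/X^*)^\vee$ [9, Chapter 3], and $X^*\subseteq\mathfrak mF^*$. Hence
$$\rho(\tau X)+\rho(X)=e\mu(X),\qquad \nu(\tau X)=\mu(X).$$

Put $X_i=\tau^i\omega$ and $\rho_i=\rho(X_i)$. Then $\rho_0=e<e(e-2)=\rho_1$. For $i\geq 1$, as long as $X_i$ is not free,
$$\rho_{i+1}+2\rho_i+\rho_{i-1}=e\bigl(\mu(X_i)+\nu(X_i)\bigr)\ge4\rho_i .$$
So the $\rho_i$ increase strictly. Consequently no $X_i$ is free, and all $X_i$ are defined and distinct.

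Let $E_i$ be the middle term of the AR sequence ending in $X_i$. Suppose $X_j$ is a summand of $E_i$, so that there is an irreducible map $X_j\to X_i$. If $j\ge1$, there is then an irreducible map $X_i\to X_{j-1}$. Repeating this gives an irreducible map $\omega\to X_a$ for some $a$.

Dualizing shows that $X_a^\vee$ is a summand of $\mathfrak m\cong\widetilde R$. So $\rho_a\le e$ and $a=0$. But $\omega^\vee=R$ is not an $\widetilde R$-module, a contradiction.

For any $r$, Lemma 2 gives a good module containing all $X_i$ and $E_i$ with $i\le r$ as summands. Lemma 3 now applies to the AR sequences.

### 2.4 The case $e=3$

Put $B=k+t\widetilde R$. Then $R=k+tB$ and $B/tB=k\oplus U$, with $\dim U=2$ and $U^2=0$.

Regard a Kronecker module as a linear map $L=(L_1\to U\otimes L_0)$. When this map is injective, let $X(L)\subseteq B\otimes L_0$ be the preimage of $L_0\oplus L_1\subseteq(k\oplus U)\otimes L_0$. This defines an exact functor to CM $R$-modules, and $BX(L)=B\otimes L_0$.

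A map $\varphi:X(K)\to X(L)$ extends to a $B$-linear map $B\otimes K_0\to B\otimes L_0$. Modulo $t$ it has components $\varphi_0:K_0\to L_0$ and $\varphi_1:K_0\to U\otimes L_0$. The conditions on them are that $\varphi_0$ defines a morphism $K\to L$ and that $\varphi_1(K_0)\subseteq L_1$. So, naturally in $L$,
$$\operatorname{Hom}_R(X(K),X(L))\cong\operatorname{Hom}(K,L)\oplus\operatorname{Hom}_k(K_0,L_1)\oplus\operatorname{Hom}_k(K_0,tB\otimes L_0).\tag{1}$$
Moreover, if $\varphi_0=0$, then $\varphi(B\otimes K_0)\subseteq X(L)$, because $U^2=0$.

Let $P_j$, $j\geq0$, be the indecomposable preprojective Kronecker modules, with $(\dim L_1,\dim L_0)=(j,j+1)$. Their structure maps are injective, $\operatorname{End}P_j=k$, and $\operatorname{Hom}(P_j,P_i)=0$ for $i<j$.

Put $Y_j=X(P_j)$. Endomorphisms with $\varphi_0=0$ are topologically nilpotent, so $Y_j$ is indecomposable. The $Y_j$ have distinct ranks and are not $B$-modules.

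By Lemma 2, choose a good $B$-module $N_0$ with $B$ as a summand. It is also good over $R$. Put $N_{j+1}=N_j\oplus Y_j$. By the observations above, the radical maps $Y_j\to N_{j+1}$ are exactly those that extend to $BY_j\cong B^{j+1}$, and the extension is unique. So the radical of $\operatorname{Hom}(Y_j,N_{j+1})$ is projective. By Lemma 1(a), every $N_j$ is good.

The AR sequences of Kronecker modules give nonsplit sequences
$$0\to Y_{j-2}\to Y_{j-1}^{\,2}\to Y_j\to0.\tag{2}$$
By (1), every map $Y_i\to Y_j$ with $i\ne j$ lifts to the middle term. We claim that for large $j$ so does every map $N_0\to Y_j$.

Put $W=\operatorname{Hom}_B(N_0,B)$ and $\bar N=N_0/tN_0$. The functor $L\mapsto\operatorname{Hom}_R(N_0,X(L))$ has the exact subfunctor $tW\otimes L_0$. The quotient is the kernel of the natural difference map
$$(W/tW\otimes L_0)\oplus\operatorname{Hom}_k(\bar N,L_1)\longrightarrow\operatorname{Hom}_k(\bar N,U\otimes L_0).$$
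Source and target are represented by finite-dimensional projective Kronecker modules. By Yoneda's lemma the kernel is $\operatorname{Hom}(K,L)$ for a fixed finite-dimensional $K$. This functor is exact on the AR sequence ending in $P_j$ unless $P_j$ is a summand of $K$. The claim follows.

For any $r$, apply Lemma 3 to the sequences (2), with $j$ large, $X_i=Y_{j+2r-2i}$ and $N=N_{j+2r+1}$. This proves Theorem B. ∎

## 3. The bound for $D_n$

### 3.1 A directed graph

Put $m=n-2\ge3$ and $\mathcal O=k[[u,v]]$. Let
$$T=\{\operatorname{diag}(\alpha,\beta):\alpha^{2m}=1,\ \alpha\beta=\pm1\},\qquad G=T\rtimes\langle\sigma\rangle,$$
where $\sigma$ exchanges $u$ and $v$. The group $G$ is generated by reflections of order two. Its invariant ring is $k[[\xi,\eta]]$, with $\xi=u^{2m}+v^{2m}$ and $\eta=u^2v^2$. The element $J=uv(u^{2m}-v^{2m})$ has character $\det$, and $J^2=\eta(\xi^2-4\eta^m)$. So $R=\mathcal O^G/(J^2)$ is the $D_n$ curve.

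We use the McKay correspondence for reflection groups [10], which rests on theorems of Auslander, Knörrer and Eisenbud. It says that
$$\Phi(P)=P^{\det}/JP^G$$
induces an equivalence from finite free $G$-equivariant $\mathcal O$-modules, modulo maps through $\operatorname{add}\mathcal O$, to CM $R$-modules.

Call the irreducible representations $V$ of $G$ *vertices*. Put $P_V=\mathcal O\otimes V$, $X_V=\Phi(P_V)$ and $\tau V=V\otimes\det$. Then $X_{\rm triv}=0$, $X_{\det}=R$, and $X_{\tau V}$ is a syzygy of $X_V$.

Given $M$, *mark* the trivial vertex and every $V$ with $X_V\in\operatorname{add}M$. For unmarked $V$, let $Q_V$ be the quotient of $P_V$ by the submodule generated by all marked isotypic components. Take its minimal free resolution
$$0\to P''\to P'\to P_V\to Q_V\to0.$$
The Koszul complex gives $P''\cong\mathcal O\otimes\operatorname{soc}Q_V\otimes\det$.

Define a directed graph on the unmarked vertices, with an arrow $V\to W$ when $P_W$ is a summand of $P''$. Thus **the successors of $V$ are the unmarked vertices $\tau Z$ with $Z\subseteq\operatorname{soc}Q_V$.** A *start* is an unmarked vertex $V$ with $\tau V$ marked.

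**Lemma 4.** *If $g(M)<\infty$, the graph has no directed cycle. If moreover every path from a start has at most $\ell$ vertices, then $g(M)\le\ell+2$.*

*Proof.* The sequence $0\to P''^G\to P'^G\to P_V^G\to0$ is exact because the trivial vertex is marked. By the snake lemma, $0\to\Phi P''\to\Phi P'\to X_V$ is exact. Since $\Phi$ is full, the last map is a minimal right $\operatorname{add}M$-approximation. So the minimal syzygy of $\operatorname{Hom}(M,X_V)$ is $\operatorname{Hom}(M,\Phi P'')$.

A nonzero submodule $X$ of a module in $\operatorname{add}M$ has $\operatorname{Hom}(M,X)\ne0$. Hence a cycle gives an infinite minimal resolution. We also obtain $\operatorname{pd}\operatorname{Hom}(M,X_V)\le\ell$ whenever $\tau V$ is marked.

Let $\Gamma=\operatorname{End}M$ and $\Gamma^*=\operatorname{Hom}_R(\Gamma,R)$. Choose $0\to\Omega M\to F\to M\to0$ with $F$ free. The cokernel of $\Gamma\to\operatorname{Hom}(F,M)$ is $(\Omega M)^*\otimes M$ modulo torsion. Dualizing gives
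$$0\to\operatorname{Hom}(M,\Omega M)\to\operatorname{Hom}(M,F)\to\Gamma^*\to0.$$
Both $\Omega M$ and $F$ are sums of modules $X_V$ with $\tau V$ marked. Therefore $\operatorname{pd}\Gamma^*\le\ell+1$.

Let $L$ be a $\Gamma$-lattice of largest projective dimension $d$. Dualizing a free cover of $L^*$ embeds $L$ in a sum of copies of $\Gamma^*$, with a lattice as cokernel. If $d>\ell+1$, this cokernel has projective dimension $d+1$, which is impossible. First syzygies are lattices, so $g(M)\le d+1\le\ell+2$. ∎

Theorem C therefore follows from the next statement.

**Proposition 5.** *For any set of marked vertices whose graph has no cycle, every path from a start has at most three vertices.*

Here the trivial vertex need not be marked, so we may tensor the marking with any linear character. We assume from now on that there is no cycle.

### 3.2 Coordinates

A *point* $z=(a,b)\in\mathbb Z^2$ gives the character of $T$ on $u^av^b$. Let $I_z$ be the induced representation of $G$, and call its constituents the vertices *over* $z$. The *level* of $z$ is $a-b$. Put $\delta=(1,1)$.

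Let $p=m$ for even $m$ and $p=2m$ for odd $m$. The levels divisible by $p$ are *walls*. Off the walls, $I_z$ is irreducible. On a wall, $I_z=z^+\oplus z^-$, where $\sigma$ acts on $z^\pm$ by $\pm1$. We have
$$\tau I_z=I_{z+\delta},\qquad\tau z^\pm=(z+\delta)^\mp.$$
The vertices over $z$, including their signs, are unchanged by translation by $2\delta$ and by the wall reflections $(a,b)\mapsto(b+jp,a-jp)$.

A point is *closed* if all vertices over it are marked, *open* if none is, and *half* otherwise. Half points lie on walls.

The module $\mathcal O\otimes I_x$ has the monomial basis $e_z=u^av^be_x$, $e'_z=\sigma e_z$, indexed by the points $z=x+(a,b)\ge x$ in the componentwise order. Its quotient $Q_x$ by the marked components is defined by these relations:

- a closed point $q\ge x$ gives $e_z=e'_z=0$ for all $z\ge q$;
- a half point $q\ge x$ with $q^\varepsilon$ marked gives $e_z=-\varepsilon e'_{sz}$ for all $z\ge q$, where $s$ is the reflection in the wall through $q$.

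For open $x$, the module $Q_x$ is the sum of the $Q_V$ with $V$ over $x$. For a wall vertex $V=x^\varepsilon$, we obtain $Q_V$ by also imposing $e'_x=\varepsilon e_x$.

The *rays* from $x$ run in the directions $(1,0)$ and $(0,1)$. A ray *stops* at its first point $z$ that either is followed by a closed point or is a half point other than $x$. It then *produces* the unmarked vertices $\tau Z$, where $Z$ is an unmarked vertex over $z$. A ray that never stops produces nothing.

**Ray rule.** *Let $V$ lie over $x$ and suppose $uvQ_V=0$. If both rays stop at $x$, then $Q_V=V$. Otherwise the successors of $V$ are the vertices produced by the rays that do not stop at $x$.*

Indeed, only the monomials on the two rays survive. A closed point kills the monomials from that point on. A half point $q\ne x$ kills its marked vertex. It also kills all later monomials of the ray, because their mirror images lie off both rays. So the socle lies at the ends of the rays.

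The hypothesis $uvQ_V=0$ holds if one of $x+(1,0)$, $x+(0,1)$, $x+\delta$ is closed. It also holds if $V=x^\varepsilon$ and $(x+\delta)^\varepsilon$ is marked. In this last case we call the unmarked vertex $V$ *thin*.

**Rectangle rule.** *Let $x$ be open. Suppose the rectangle $[x,z]$ contains no closed point, and has half points only at corners. If $ue_z=ve_z=0$ in $Q_x$, then every unmarked vertex over $z$ occurs in $\operatorname{soc}Q_x$.*

We need only check that these vertices survive. A half corner $q\ne z$ identifies $\langle e_z,e'_z\rangle$ equivariantly with $\langle e_{sz},e'_{sz}\rangle$. The segment $[x,sz]$ consists of one edge of the rectangle and the mirror image of another. Its only non-open points are $q$ and, if $z$ is half, $sz$. So the relations involving these monomials only identify at most three copies of $I_z$ and kill the marked part.

### 3.3 The possible gaps

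A level is *blocking* if it contains a closed point. On such a level, one of $z$ and $z+\delta$ is always closed. Hence **a ray that stops on a blocking level produces nothing.**

Suppose a blocking level exists. A *gap* is a maximal interval of non-blocking levels. By the reflection symmetry, gaps are finite, and a gap containing a wall is symmetric about it and contains no other wall. A gap is *plain* if all its points are open, and *special* otherwise.

**Lemma 6.** *A plain gap is a single level. For each point $x$ on it, $x+(1,0)$ or $x+(0,1)$ is closed.*

*Proof.* For this proof only, translate coordinates so that the gap consists of the levels $1,\dots,w$. Put
$$C=\{c:(c,c-w-1)\text{ is closed}\},\qquad C'=\{c:(c,c)\text{ is closed}\}.$$
Each set is $\mathbb Z$ or a parity class.

For $x=(i,j)$ in the gap, let $i'$ be the least element of $C$ with $i'\ge j+w+1$, and $j'$ the least element of $C'$ with $j'\ge i$. Suppose $y=(i',j')$ lies in the gap, and put $z=y-\delta$. The rectangle $[x,z]$ leaves the gap at most at two non-closed corners. The closed points $(i',i'-w-1)$ and $(j',j')$ kill $ue_z$ and $ve_z$. By the rectangle rule, every vertex over $y$ is a successor of a vertex over $x$. So the iterates of $x\mapsto y$ cannot stay in the gap forever.

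Suppose $w\ge2$. If $C=C'=\mathbb Z$, level $l$ goes to level $w+1-l$, a contradiction.

Otherwise there are parity classes $C_0\subseteq C$ and $C_0'\subseteq C'$ such that the map preserves $C_0\times C_0'$. (Take $C_0'=C$ if $C'=\mathbb Z$, and $C_0=C'+w+1$ if $C=\mathbb Z$.) On this set, $\alpha=i'-j-w-1$ and $\beta=j'-i$ are constants in $\{0,1\}$. The levels that occur are those congruent to $\beta$ modulo $2$, and $l$ goes to $w+1+\alpha-\beta-l$. This exchanges the levels $2-\beta$ and $w-1+\alpha$. Both lie in the gap, a contradiction.

So $w=1$. If neither $x+(1,0)$ nor $x+(0,1)$ is closed, then $y=x+2\delta$, again a contradiction. ∎

For a special gap, tensor with a linear character so that its levels are $-w,\dots,w$ and $(0,0)^+$ is marked. Write $j^\pm$ for $(j,j)^\pm$; this depends only on $j$ modulo $2$. Then $0^-$ is unmarked, and at most one of $1^\pm$ is marked. Again put $C=\{c:(c,c-w-1)\text{ is closed}\}$.

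**Lemma 7.** *With any such normalization, one of the following holds.*

- **(S1)** *$1^+$ is marked.*
- **(S2)** *$1^-$ is marked and $w=0$.*
- **(S3)** *$1^\pm$ are unmarked and $C=2\mathbb Z$.*
- **(S4)** *$1^\pm$ are unmarked, $C=1+2\mathbb Z$, and $w$ is even.*

*Proof.* Suppose $1^+$ is unmarked; it is then thin. We find a cycle in each excluded case.

*Case $C=\mathbb Z$.* If $w=0$, the ray rule gives $0^-\to1^+\to0^-$.

If $w\ge1$, consider the thin vertices of level $0$ and all vertices of level $w$. The ray rule applies to each. The rays of a thin vertex produce a vertex of level $w$. The vertical ray from level $w$ stops either at level $-w$ or at a half point of level $0$. In the first case it produces, by reflection, a vertex of level $w$. In the second it produces a thin vertex. So each vertex of this set has a successor in the set, and there is a cycle.

*Case $C\neq\mathbb Z$, $1^-$ marked, $w\ge1$.* Take $x=(i,j)$ with $i\in C$ and with odd level in $[1,w]$. Define $i'$ as in Lemma 6. Then $y=(i',i+1)$ is a point of the same kind.

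The half points $(i,i)$ and $(i+1,i+1)$ have opposite marked signs, so $e_{(i+1,i+1)}=0$. For $z=y-\delta$ this gives $ve_z=0$. The closed point $(i',i'-w-1)$ gives $ue_z=0$. The rectangle rule yields $I_x\to I_y$, and iteration gives a cycle.

*Case $1^\pm$ unmarked, $C=1+2\mathbb Z$, $w$ odd.* The ray rule gives $1^+\to I_x$ with $x=(w+2,2)$. Let $z$ be the half point $(w+3,w+3)$. The closed point $(w+4,3)$ gives $ue_z=0$ in $Q_x$, and then $ve_z=-\sigma(ue_z)=0$. The rectangle rule gives $I_x\to\tau z^-=1^+$. ∎

### 3.4 Proposition 5 when only linear characters are marked

Put $g_1=uv$. For even $m$ put $g_2,g_3=u^m\pm v^m$, and for odd $m$ put $g_2=u^{2m}-v^{2m}$. These pairwise coprime forms define the orbits of reflecting lines, and their product is $J$.

The characters $\chi_S$ of the products $g_S=\prod_{i\in S}g_i$ are exactly the linear characters of $G$, and $g_S$ divides every semi-invariant of character $\chi_S$. So for an unmarked linear character $h$ we have $Q_h=(\mathcal O/\mathfrak a)\otimes h$, where $\mathfrak a$ is generated by the $g_S$ for the minimal sets $S$ with $h\chi_S$ marked.

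These minimal sets cannot be $\{1\},\{2\},\{3\}$. Otherwise $p=m\ge4$. After tensoring with $h\chi_1$, the vertex $0^+$ is marked, $1^+$ is unmarked, and $(p+1,1)$ is closed. If level $0$ is blocking, the levels $1,\dots,p-1$ contradict Lemma 6. If not, we have a special gap with $w=p-1$ odd and with the odd number $p+1$ in $C$, contradicting Lemma 7.

The remaining possibilities are these:

- With at most one minimal set, $\mathfrak a$ has no syzygy.
- With two minimal sets $S,S'$, we have $P''=P_{h\chi_{S\cup S'}}$.
- With the three two-element sets, we have $P''=P_{\tau h}^2$.

Every start $h$ is a linear character, and $\tau h$ is marked. So a successor of $h$ would be $h\chi_i\chi_j$, with $h\chi_i$ and $h\chi_j$ marked. The same list then gives $h\chi_i\chi_j\to h$, a cycle. Hence starts have no successors.

### 3.5 Proposition 5 in the remaining case

Now some level off the walls is blocking. In particular, the levels bounding a special gap are not walls.

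We first compute $Q_{j^-}$ in cases (S1), (S3) and (S4), where no vertex $i^-$ is marked. Let $r\in\{w+1,w+2\}$ be least with $j+r\in C$. If $r=w+1$, then $Q_{j^-}$ is a twist of $\mathcal O/(u^r,v^r)$. If $r=w+2$, then $u^rv=uv^r=0$, and what survives is the square of monomials $u^av^b$ with $a,b<r$, together with the two rays.

The socle consists of $(uv)^{r-1}$ and of any ray ends beyond the levels $\pm(w+1)$. Hence:

(∗) *The successors of $j^-$ are $(j+r)^+$, if it is unmarked, and the vertices produced by its rays, if they leave the gap.*

A blocking level has at most one non-closed point modulo $2\delta$. So, up to translation by $2\delta$, rays can enter a given gap from a given side along only one line. The same holds for rays leaving it on that side.

**Lemma 8.** *Suppose a ray enters a gap $\Lambda$, stops in it, and produces a vertex $Y$. Then:*

1. *$Y$ depends only on $\Lambda$ and the side of entry;*
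2. *no ray crosses $\Lambda$, in either direction;*
3. *some ray leaves $\Lambda$ on the side of entry, and the successors of $Y$ are the vertices it produces.*

We call $Y$ the *emitter* of $\Lambda$ on that side.

*Proof.* Let $\Lambda$ be plain, and say the ray is horizontal and stops at $z$. Then $z-(1,0)$ is not closed and $z+(1,0)$ is closed, so $\Lambda$ is not a wall. Put $y=z+\delta$, so that $Y=I_y$. The point $y+(0,1)=z-(1,0)+2\delta$ is not closed. By Lemma 6, $y+(1,0)$ is closed. Thus the whole level behind $\Lambda$ is closed, which gives (2). The ray rule gives (3).

Let $\Lambda$ be special. Its symmetry gives (2), and lets us assume that the ray is vertical, in a column $a\notin C$.

*(S1).* The ray stops on the wall, and $\tau a^-$ is marked. Nothing is produced, so this case does not occur.

*(S2) and (S4).* The ray stops on the wall and produces one thin vertex over $(a+1,a+1)$. Since $w$ is even, $a+w+2\notin C$. So the horizontal ray of this vertex leaves $\Lambda$, and the ray rule gives (3).

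*(S3).* Here $a$ is odd and $(a,a)$ is open. The point $(a,a+w+1)$ is closed exactly when $w$ is even. So $w$ is even and the ray stops at $(a,a+w)$. If $w=0$, then $Y=(a+1)^-$, and (∗) gives (3).

If $w\ge2$, then by reflection $Y=I_y$ with $y=(i,j)=(a+w+1,a+1)$. Both coordinates are even, so the horizontal ray from $y$ leaves $\Lambda$. In $Q_y$, the closed point $(i+2,j+1)$ and the half point $(i,i)$ kill all monomials outside this ray and the rectangle $[y,(i+1,i+1)]$.

Within the rectangle the only relations are $e_z=-e'_{sz}$ for $z\ge(i,i)$. Multiplying by $u$ and $v$ shows that the socle consists of $e_{(i+1,i+1)}$ and any end of the ray beyond level $w+1$. The first has type $(i+1)^-$, whose translate $(i+2)^+$ is marked. This gives (3).

In each case only one vertex is produced, which gives (1). ∎

*Every successor of a start $V$ is an emitter.* If $V$ lies over a point $x$ of a blocking level, then $x+\delta$ is closed, and the claim follows from the ray rule. Otherwise $V$ lies on the wall of a special gap. That wall has no start in case (S2). In the other cases $V=j^-$, and (∗) applies. The vertex $(j+r)^+$ is marked except in case (S4), where it is the emitter. Any other successor is produced by a ray entering another gap.

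Finally, suppose that $V\to Y_1\to Y_2\to Y_3$ is a path from a start. Then $Y_1$ is the emitter of a gap $\Lambda_1$ on some side. By Lemma 8(3), the ray leaving $\Lambda_1$ on that side stops in a gap $\Lambda_2$ and produces $Y_2$. In turn, the ray leaving $\Lambda_2$ towards $\Lambda_1$ stops in a gap $\Lambda_3$ and produces $Y_3$.

By Lemma 8(2), $\Lambda_3$ does not lie beyond $\Lambda_1$. Nor does it lie strictly between $\Lambda_1$ and $\Lambda_2$, because the first ray crosses those gaps. So $\Lambda_3=\Lambda_1$, and $Y_3=Y_1$ by Lemma 8(1). This is a cycle, a contradiction.

Proposition 5 and Theorem C are proved. ∎

## 4. Proof of Theorem A

By Greuel and Knörrer [11], the curves of finite CM type are the local overrings of ADE curves. These are the regular curve, the ADE curves, and the curves $D_n'$ and $E_n'$; see the lists in [2, §5]. The CM modules over $D_n'$ or $E_n'$ are the CM modules over $D_n$ or $E_n$ without free summands.

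In view of [2], [3] and Theorems B and C, it remains to realize the stated values above $3$ without free summands, and to exclude $6$ for $E_7'$ and $4$ for $E_6'$.

**Method.** Let $R$ be of type $D$ or $E$, and suppose $R$ or $\mathfrak m$ lies in $\operatorname{add}M$. Every nonfree indecomposable CM module is the kernel of a map $F_0\to F_1$ of free modules and is contained in $\mathfrak mF_0$. So it is also the kernel of $\mathfrak mF_0\to\mathfrak mF_1$. If $R\notin\operatorname{add}M$, then $\operatorname{Hom}(M,R)=\operatorname{Hom}(M,\mathfrak m)$ is projective. Since every second syzygy over $\operatorname{End}M$ has the form $\operatorname{Hom}(M,X)$ with $X$ CM,
$$g(M)=2+\max_X\operatorname{pd}\operatorname{Hom}(M,X)$$
whenever this maximum is positive.

We compute syzygies by Iyama's ladder recursion [2, §3]. Write AR sequences as $0\to\tau Y\to\theta Y\to Y\to0$, and set $\theta R=\mathfrak m$, $\tau R=0$. Begin with $Y_{-1}=0$ and $Y_0=X$. Let $Y_{i+1}$ be the positive part of $\theta Y_i-\tau Y_{i-1}$, with summands in $\operatorname{add}M$ removed. When the recursion ends, the sum of all the negative parts is the kernel of the minimal $\operatorname{add}M$-approximation of $X$.

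The AR quivers are given in [9, Chapter 9]. For $E_7$, $E_8$ and even $D_n$, each node $i$ of the extended Dynkin diagram carries two modules $i_t,i_{t+2}$, where $t\in\mathbb Z/4$ has opposite parity at adjacent nodes. The extending node carries $R$ and $0$. At the other nodes,
$$\tau i_t=i_{t+2},\qquad\theta i_t=\bigoplus_{j\sim i}j_{t+1}.$$
For odd $D_n$, the same description holds at the nodes used below, apart from middle terms that lie in $\operatorname{add}M$.

**Examples.** For $D_n$, let $c$ be adjacent to the extending node, with $\mathfrak m=c_3$. Let $d$ be another leaf at $c$, let $b$ be a further neighbour of $c$, and let $\beta$ be the node after $b$.

For $E_7$ and $E_8$, let $c$ be the branch node and $d$ the adjacent leaf. Label the other nodes within distance two of $c$ as $\alpha-a-c-b-\beta$, with $\beta$ on the arm of the extending node.

In each row below, $M$ is the sum of all indecomposables except those listed. The third column gives a longest sequence of successive approximation kernels.

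| Type | Omitted | Successive kernels | $g(M)$ |
|---|---|---|---|
| $D_n$, $n\ge4$ | $R,c_1,d_2,b_0,b_2$ | $b_2,\ b_0,\ d_0$ | 4 |
| $D_n$, $n\ge6$ | $R,c_1,d_0,d_2,b_2,\beta_1,\beta_3$ | $d_2,\ d_0,\ \beta_1,\ b_0$ | 5 |
| $E_7,E_8$ | $R,c_2,d_1,d_3$ | $d_3,\ d_1,\ c_0$ | 4 |
| $E_7,E_8$ | $R,\alpha_0,\alpha_2,a_1,c_2,d_1,d_3$ | $\alpha_2,\ \alpha_0,\ d_1,\ c_0$ | 5 |
| $E_8$ | previous row and $b_3,\beta_0,\beta_2$ | $\alpha_2,\ \alpha_0,\ d_1\oplus\beta_2,\ \beta_2\oplus b_1,\ b_1$ | 6 |

This realizes all the required values.

**The curve $E_7'$.** By [2, Table 1], exactly eight basic modules over $E_7$ have $g=6$. We exhibit eight that contain $R$.

Take the path from $\beta$ through $c$ that ends either at $\alpha$ or at the next node of that arm. Traverse it in either direction as $n_0,\dots,n_r$, and choose either of the two indices $t$ at $n_0$. Omit both modules at each of $n_0,n_r,d$, and omit $(n_i)_{t+i}$ for $0<i<r$.

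These eight choices give distinct modules containing $R$. The recursion is that of the last row of the table, so each has $g=6$. Hence $6\notin\operatorname{gs}(E_7')$.

**The curve $E_6'$.** By [2, Table 1], exactly four basic modules over $E_6$ have $g=4$. In the notation of [9], put $(Z_0,Z_1,Z_2,Z_3)=(N_1,A,M_1,B)$, with indices modulo $4$. Then $\tau Z_t=Z_{t+2}$, and $\theta Z_t$ is $Z_{t+1}$ up to summands $R$ and $X$.

For $M=R\oplus X\oplus M_2\oplus Z_t$, the approximation kernels of $Z_{t+3},Z_{t+2},Z_{t+1}$ are $Z_{t+1},Z_{t+1},Z_t$. So these four modules have $g=4$. All contain $R$, and hence $4\notin\operatorname{gs}(E_6')$.

This completes the proof of Theorem A. ∎

## References

1. H. Dao, E. Faber, C. Ingalls, *Noncommutative (crepant) desingularizations and the global spectrum of commutative rings*, Algebr. Represent. Theory 18 (2015), 633–664.
2. B. Doherty, E. Faber, C. Ingalls, *Computing global dimension of endomorphism rings via ladders*, J. Algebra 458 (2016), 307–350; arXiv:1508.06287.
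3. E. Faber, *Trace ideals, normalization chains, and endomorphism rings*, arXiv:1901.04766.
4. A. Mousavidehshikh, *Constructing endomorphism rings of large finite global dimension*, arXiv:1808.01704.
5. O. Iyama, *Rejective subcategories of artin algebras and orders*, arXiv:math/0311281.
6. V. Dlab, C. M. Ringel, *The global dimension of the endomorphism ring of a generator-cogenerator for a hereditary artin algebra*, C. R. Math. Acad. Sci. Soc. R. Can. 30 (2008).
7. I. Reiner, *Maximal Orders*, Academic Press, 1975.
8. G. Leuschke, R. Wiegand, *Cohen–Macaulay Representations*, Amer. Math. Soc., 2012.
9. Y. Yoshino, *Cohen–Macaulay Modules over Cohen–Macaulay Rings*, Cambridge Univ. Press, 1990.
10. R.-O. Buchweitz, E. Faber, C. Ingalls, *A McKay correspondence for reflection groups*, Duke Math. J. 169 (2020); arXiv:1709.04218.
11. G.-M. Greuel, H. Knörrer, *Einfache Kurvensingularitäten und torsionsfreie Moduln*, Math. Ann. 270 (1985), 417–425.
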